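\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CV}{\mathcal V}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[SRB measures by a covering argument]{SRB measures for almost Axiom A diffeomorphisms by a covering argument}
\author{Claude}
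\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D25, 37C40}
\keywords{Almost Axiom A, SRB measure, hyperbolic times}

\begin{abstract}
We give a short proof of a theorem of Alves and Leplaideur: an Almost Axiom A diffeomorphism has an SRB probability measure as soon as a regular set meets an unstable disk in positive Lebesgue measure. One covering estimate shows that a limit measure gives no mass to sets which are negligible on every unstable leaf. No Markov partition, inducing scheme, stable holonomy or entropy is used. Together with the Borel--Cantelli lemma, the same estimate treats regular sets which are not compact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper simplifies the proof of the main result of Alves and Leplaideur \cite{AL}. That result gives a Sinai--Ruelle--Bowen (SRB) measure for diffeomorphisms whose contraction and expansion both degenerate on an invariant set of neutral points.

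SRB measures are invariant measures which are absolutely continuous along unstable leaves. They are the main source of physical measures, that is, of measures describing the statistics of a positive volume set of orbits. Under uniform expansion they can be obtained by averaging the iterates of the volume on an unstable disk \cite{PS}. Alves, Bonatti and Viana \cite{ABV} extended this method to orbits whose expansion has positive \emph{lower} time average. If only the \emph{upper} average is positive, the good times may differ from one orbit to another, and the method does not apply directly.

Almost Axiom A diffeomorphisms were studied by Leplaideur \cite{Lep}, who obtained a finite or $\sigma$-finite SRB measure. In \cite{AL} hyperbolicity is required only along a subsequence of times, and the measure is shown to be finite. The proof starts from a countable coding built in \cite{Lep}, constructs three generations of rectangles, uses the absolute continuity of the stable holonomy, finds an SRB measure for an induced map and shows that the inducing time is integrable.

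The closest alternative is due to Mi, Cao and Yang \cite{MCY}. They adapt \cite{ABV} to attractors of $C^2$ diffeomorphisms with a H\"older splitting, and obtain a finite measure in the setting of \cite{Lep} without Markov partitions. They need positive lower averages. For dominated splittings, upper averages have been handled by Young structures \cite{ADLP}, and by entropy estimates combined with the Ledrappier--Young theorem \cite{BY,LY}. The entropy method has recently been extended to attractors with a continuous splitting, again with lower averages \cite{BLT}.

Our argument is more elementary, and it works with upper averages in class $C^{1+}$, with no domination and no attractor. We never construct densities on the leaves. We only check that a limit measure vanishes on the sets which are negligible on all of them.

\subsection{Statement of results}
Let $f$ be a $C^{1+}$ diffeomorphism of a compact Riemannian manifold $M$, meaning that $df$ is H\"older continuous. The following notions are those of \cite{AL}.

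\begin{definition}\label{def-aaa}
The map $f$ is \emph{Almost Axiom A} on a compact invariant set $\Omega$ if, on some open set $U\supset\Omega$,
\begin{enumerate}
\item there is a H\"older continuous splitting $T_UM=E^u\oplus E^s$ into nontrivial bundles, with $df(x)E^i(x)=E^i(f(x))$ for $i=u,s$ whenever $x,f(x)\in U$;
\item there are continuous functions $k^u,k^s\ge0$ such that
$$\|df(x)v\|\ge e^{k^u(x)}\|v\|\ \text{ on }E^u(x),\qquad \|df(x)v\|\le e^{-k^s(x)}\|v\|\ \text{ on }E^s(x);$$
\item the set $S=\{k^u=k^s=0\}$ satisfies $f(S)=S$.
\end{enumerate}
\end{definition}

We fix such $f$, $\Omega$ and $U$. A point $x\in\Omega$ is a \emph{point of integration} if it is the center of two $C^1$ disks $D^u_\eps(x)$ and $D^s_\eps(x)$, of some radius $\eps>0$, whose tangent spaces are everywhere $E^u$ and $E^s$ respectively. The leaf $\CF^u(x)$ is the union over $n\ge0$ of the images under $f^n$ of the unstable disks at $f^{-n}(x)$, and $\CF^s(x)$ is defined symmetrically. A measurable partition is \emph{subordinate} to $\CF^u$ if the atom of almost every $x$ lies in $\CF^u(x)$ and contains a neighborhood of $x$ in this leaf.

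\begin{definition}
An \emph{SRB measure} is an ergodic invariant probability whose conditional measures, for partitions subordinate to $\CF^u$, are absolutely continuous with respect to the Riemannian volume of the leaves.
\end{definition}

\begin{definition}
Let $\eps_0,\lambda>0$. A point of integration $x$ is \emph{$(\eps_0,\lambda)$-regular} if its leaves contain disks $D^u_{\eps_0}(x)$ and $D^s_{\eps_0}(x)$ as above, of radius $\eps_0$, and
\begin{equation}\label{eq-hyp}
\liminf_{n\to\infty}\frac1n\log\|df^{-n}|_{E^u(x)}\|\le-\lambda,\qquad
\liminf_{n\to\infty}\frac1n\log\|df^{n}|_{E^s(x)}\|\le-\lambda .
\end{equation}
An \emph{$(\eps_0,\lambda)$-regular set} is a compact invariant set of such points.
\end{definition}

Our first statement is \cite[Theorem A]{AL}.

\begin{Main}\label{thA}
Suppose that an $(\eps_0,\lambda)$-regular set $\Lambda$ meets $D^u_{\eps_0}(x_0)$, for some $x_0\in\Lambda$, in a set of positive Lebesgue measure in this disk. Then $f$ has an SRB measure.
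\end{Main}

We shall see that the compactness of $\Lambda$ forces uniform expansion on it, which brings Theorem~\ref{thA} close to the classical situation of \cite{PS}. The difficulty addressed in \cite{AL} really appears when $\Lambda$ accumulates on neutral points, so we prove that case too. It requires the two bundles to degenerate together, in the following weak sense:
\begin{equation}\label{eq-N}
\big\|(df|_{E^s(x)})^{-1}\big\|<e^{\lambda}\quad\text{for every $x\in\Omega$ with $k^u(x)=0$.}\tag{N}
\end{equation}
This follows from two conventions used in \cite{AL}: $k^u$ and $k^s$ vanish simultaneously, and $\|df^{-1}|_{E^s}\|$ is close to $1$ near $S$ (see \S2.1, \S2.4.1 and (4.1) there).

\begin{Main}\label{thB}
If \eqref{eq-N} holds, then Theorem~\ref{thA} is true for any invariant set $\Lambda$ of $(\eps_0,\lambda)$-regular points, compact or not.
\end{Main}

Theorem~\ref{thA} does not assume \eqref{eq-N}. In both theorems the measure is carried by $\overline\Lambda$, and it is also SRB in the usual sense, with respect to Pesin's unstable manifolds. The second theorem of \cite{AL}, on the existence of leaves, is a separate matter which we do not consider.

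\subsection{Overview}
Section~\ref{sec-thin} shows that it is enough to find an invariant measure which vanishes on sets negligible along unstable leaves. It then proves the key estimate, Lemma~\ref{lem-cover}: a compact negligible set has a neighborhood which orbits visit at $k$ prescribed, well separated hyperbolic times with probability $O(\eps^k)$.

Section~\ref{sec-A} deduces Theorem~\ref{thA} from the case $k=1$. Section~\ref{sec-B} proves Theorem~\ref{thB} by following a single typical orbit, so that the good times of different orbits never have to be compared.

Hyperbolic times and their distortion estimate come from \cite{Al,ABV}, and the passage to ergodic components is Hopf's argument, as in \cite[Section 6]{LY}. Limits along a typical orbit are known to be Gibbs $u$-states under uniform expansion \cite[Chapter 11]{BDV}. The Borel--Cantelli lemma and disjoint disks at hyperbolic times are used in \cite{BY}, following \cite{Bu}, to bound entropy from below. What seems to be new is their use on neighborhoods of negligible sets, which gives absolute continuity directly.

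\section{Null sets and thin sets}\label{sec-thin}

Let $\Lambda$ be as in either theorem. Write $D=D^u_{\eps_0}(x_0)$, $d=\dim D$, and $\leb$ for the Riemannian volume on $D$. We denote by $B(Y,\rho)$ the open $\rho$-neighborhood of a set $Y$ in $M$.

Since $\dim E^u$ is locally constant and invariant, we may discard the part of $\Lambda$ where it differs from $d$. We then replace $\Omega$ by $\overline\Lambda$. Every point of $\Omega$ is now a point of integration. Indeed, near their centers the disks $D^i_{\eps_0}(x)$, $x\in\Lambda$, are graphs of uniform size tangent to a continuous bundle, so the Arzel\`a--Ascoli theorem gives $C^1$ limits tangent to the same bundle.

\subsection{A criterion for the SRB property}
The sets
$$W^u(z)=\Big\{y\in M:\ \limsup_{n\to\infty}\frac1n\log\dist(f^{-n}(y),f^{-n}(z))<0\Big\}$$
form a partition of $M$. Let $\CH^d$ be the $d$-dimensional Hausdorff measure, normalized to agree with the Riemannian volume on $C^1$ submanifolds of dimension $d$.

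\begin{definition}
A Borel set $Y\subset M$ is \emph{$u$-null} if $\CH^d(Y\cap W^u(z))=0$ for every $z\in M$.
\end{definition}

This class of sets is preserved by $f$ and $f^{-1}$, and it does not change if $f$ is replaced by a positive power. Besides the ergodic theorem and the disintegration of measures, we quote two classical facts. The first is the one on which the usual definition of an SRB measure rests.

\begin{enumerate}
\item[(F1)] (\cite{Ru}, \cite[Section 3]{LS}.) Suppose that an invariant probability has exactly $d\ge1$ positive Lyapunov exponents almost everywhere, counted with multiplicity. Then for almost every $z$ the set $W^u(z)$ is an injectively immersed $C^1$ copy of $\R^d$, and there is a measurable partition subordinate to these manifolds.
\item[(F2)] (\cite[Theorem 6.9]{Ma}.) For a finite Borel measure $\eta$ on $M$, let
$$Y(\eta)=\Big\{z:\ \limsup_{\rho\to0}\rho^{-d}\eta(B(z,\rho))=\infty\Big\}.$$
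Then $\CH^d(Y(\eta))=0$, and the restriction of $\eta$ to $M\setminus Y(\eta)$ is absolutely continuous with respect to $\CH^d$.
\end{enumerate}

\begin{proposition}\label{prop-crit}
Let $\mu$ be an invariant probability on $\Omega$ such that
\begin{enumerate}
\item[(a)] for almost every $z$ there is $N\ge1$ with $\|df^{-N}|_{E^u(z)}\|<1$;
\item[(b)] $\mu$ vanishes on $u$-null sets.
\end{enumerate}
Then almost every ergodic component of $\mu$ is an SRB measure.
\end{proposition}

\begin{proof}
\emph{Step 1: the leaves.} By the ergodic theorem, almost every $z$ returns with positive frequency to each of its neighborhoods under each of the maps $f^{-N}$. For such a point $z$, take $N$ as in (a). Choose $\sigma<1$ and $\rho>0$ with $\|df^{-N}|_{E^u}\|\le\sigma$ on $B(z,2\rho)$ and $B(\Omega,2\rho)\subset U\cap f(U)$. A curve from $z$, tangent to $E^u$ and of length less than $\rho$, stays tangent to $E^u$ and never grows under backward iteration. It is shortened by the factor $\sigma$ after each return of $z$ to $B(z,\rho)$. Hence every small disk tangent to $E^u$ at $z$ lies in $W^u(z)$. For the same reason the exponents along $E^u$ are positive. Those along $E^s$ are not, so (F1) applies.

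\emph{Step 2: the conditional measures.} Let $\xi$ be a measurable partition such that $\xi(z)\cap W^u(z)$ contains a $d$-dimensional $C^1$ disk for almost every $z$. By Step 1, this includes all partitions subordinate to $\CF^u$, as well as those subordinate to $W^u$. We claim that the conditional measures $\mu_z$ satisfy $\mu_z\ll\CH^d$ almost everywhere.

Take a Borel set $X$ of full measure on which these disks exist, $W^u(z)$ is a manifold, and $z\mapsto\mu_z$ is Borel and constant on atoms. Consider the Borel set
$$Y=\{z\in X:\ z\in Y(\mu_z)\}.$$
By (F2), it meets each atom in a set of zero $\CH^d$ measure. For $z\in X$, the set $X\cap W^u(z)$ meets only countably many atoms, because each of them contains a disk of positive volume in the manifold $W^u(z)$. So $Y$ is $u$-null, and $\mu(Y)=0$ by (b). Thus $\mu_z(Y(\mu_z))=0$ for almost every $z$, and (F2) proves the claim.

\emph{Step 3: the ergodic components.} Take $\xi$ from (F1). By Step 2, almost every $\mu_z$ vanishes on all $u$-null sets, since it is carried by $W^u(z)$. The ergodic component of almost every $z$ is $\lim\frac1n\sum_{j<n}\delta_{f^{-j}(z)}$, which depends only on $W^u(z)$. So $\xi$ refines the ergodic decomposition modulo $\mu$, and almost every component $\mu'$ satisfies $\mu'=\int\mu_z\,d\mu'(z)$. Therefore almost every component satisfies (a) and (b). Steps 1 and 2, applied to it, show that it is SRB.
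\end{proof}

\subsection{Hyperbolic times}\label{ss-hyp}
The rest of this section uses only items (1) and (2) of Definition~\ref{def-aaa}. So it also applies to any power $f^N$, on a smaller neighborhood of $\Omega$. For $y\in U$, put
$$\varphi(y)=\log\min\{\|df(y)v\|:\ v\in E^u(y),\ \|v\|=1\}\ge k^u(y)\ge0 .$$
Fix $c>0$. We call $n\ge1$ a \emph{hyperbolic time} for $x\in\Omega$ if
$$\sum_{j=n-k}^{n-1}\varphi(f^j(x))\ge2ck\qquad\text{for all }1\le k\le n.$$
Choose $r>0$ so small that the closure of $B(\Omega,4r)$ lies in $U\cap f^{-1}(U)$, and that $|\varphi(y)-\varphi(z)|\le c$ whenever $z\in\Omega$ and $\dist(y,z)<4r$. Let $A$ be the set of points of $D\cap\Omega$ whose distance in $D$ to $\partial D$ exceeds $4r$. For small $r$ we have $\leb(A\cap\Lambda)>0$.

For $x,y\in D$, let $\dist_n(x,y)$ be the distance from $f^n(x)$ to $f^n(y)$ measured inside $f^n(D)$. This is a metric on $D$, whose open balls we denote by $B_n(x,\rho)$. Let $J_n$ be the Jacobian of $f^n|_D$.

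\begin{lemma}\label{lem-balls}
There is $C>1$ such that the following holds for all $x\in A$ and $n\ge0$.
\begin{enumerate}
\item Let $\gamma$ be a curve in $f^n(D)$ starting at $f^n(x)$, of length less than $4r$. Then $\gamma$ avoids the boundary of $f^n(D)$, the tangent space of $f^n(D)$ along $\gamma$ is $E^u$, and $f^{-k}(\gamma)$ is no longer than $\gamma$ for $0\le k\le n$.
\item If $n$ is a hyperbolic time for $x$ and $y\in B_n(x,4r)$, then
\begin{gather}
\dist_{n-k}(x,y)\le e^{-ck}\dist_n(x,y)\qquad(0\le k\le n),\label{eq-contr}\\
C^{-1}\le J_n(y)/J_n(x)\le C.\label{eq-dist}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear for $n=0$. Assume it for $n-1$, and let $\gamma$ have length $\ell<4r$. An initial arc of $f^{-1}(\gamma)$ of length less than $4r$ is tangent to $E^u$, so it is no longer than its image and has length at most $\ell$. Hence the whole of $f^{-1}(\gamma)$ has length at most $\ell$. The induction hypothesis and the invariance of $E^u$ give (1).

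By (1), we have $\varphi\ge\varphi(f^j(x))-c$ along $f^{j-n}(\gamma)$ for $0\le j<n$. If $n$ is a hyperbolic time, $f^{-k}$ therefore multiplies the length of $\gamma$ by at most $e^{-ck}$. This gives \eqref{eq-contr}. The function $\log|\det df|_{E^u}|$ is H\"older on $B(\Omega,4r)$, say with exponent $\alpha$ and constant $C_0$. So $|\log J_n(y)-\log J_n(x)|\le C_0\sum_{k\ge1}(4re^{-ck})^\alpha$, which gives \eqref{eq-dist}.
\end{proof}

The bundle $E^u$ is uniformly continuous near $\Omega$. By item (1), if $r$ is small enough, all the balls $f^n(B_n(x,4r))$ with $x\in A$ are nearly flat graphs in the exponential charts at their centers. Let $Q\subset\R^d$ be the closed ball of radius $7r/2$ about $0$. Parametrizing these graphs gives $2$-bi-Lipschitz maps $p_{n,x}:Q\to M$ with $p_{n,x}(0)=f^n(x)$ and
\begin{equation}\label{eq-graph}
f^n(B_n(x,3r))\subset p_{n,x}(Q)\subset f^n(B_n(x,4r)),\qquad
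\CH^d\big(f^n(B_n(x,r))\big)\ge\kappa ,
\end{equation}
where $\kappa>0$ does not depend on $x$ or $n$. From now on $r$ is fixed.

\subsection{Thin sets}
\begin{definition}
An open set $V\subset M$ is \emph{$\eps$-thin}, with \emph{gap} $L\in\{1,2,\dots\}$, if the set $V^+=B(V,re^{-cL})$ satisfies
\begin{equation}\label{eq-thin}
\leb\big(B_n(x,3r)\cap f^{-n}(V^+)\big)\le\eps\leb\big(B_n(x,r)\big)
\end{equation}
for every $x\in A$ and every hyperbolic time $n\ge L$ for $x$.
\end{definition}

Let $\CV$ be a countable base of the topology of $M$ which is closed under finite unions.

\begin{lemma}\label{lem-thin}
For every $\eps>0$, every compact $u$-null set $K$ is contained in an $\eps$-thin set $V\in\CV$.
\end{lemma}

\begin{proof}
Put $K_L=B(K,2re^{-cL})$. It suffices to find $L$ for which \eqref{eq-thin} holds with $K_L$ in place of $V^+$, for we can then take $V\in\CV$ with $K\subset V\subset B(K,re^{-cL})$.

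Suppose that for each $L$ this fails at some $x_L\in A$ and some hyperbolic time $n_L\ge L$. Write $p_L=p_{n_L,x_L}$. By \eqref{eq-dist} and \eqref{eq-graph}, the sets $P_L=p_L^{-1}(K_L)\subset Q$ have measure at least $2^{-d}C^{-2}\kappa\eps$. Pass to a subsequence along which $p_L$ converges uniformly to a bi-Lipschitz map $p$. The set $P$ of points lying in infinitely many $P_L$ has positive measure, and $p(P)\subset K$. Letting $L\to\infty$ in \eqref{eq-contr}, we get
$$\dist\big(f^{-k}(p(t)),f^{-k}(p(0))\big)\le4re^{-ck}\qquad(t\in Q,\ k\ge0).$$
So $p(P)\subset K\cap W^u(p(0))$. This is impossible, since $\CH^d(p(P))>0$.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $V$ be $\eps$-thin with gap $L$. Let $n_1\ge L$ and $n_{i+1}\ge n_i+L$ for $1\le i<k$. Let $E$ be the set of $x\in A$ such that, for each $1\le i\le k$, the time $n_i$ is hyperbolic for $x$ and $f^{n_i}(x)\in V$. Then
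$$\leb(E)\le\eps^k\leb(D).$$
\end{lemma}

\begin{proof}
Put $G_i=\bigcup_{x\in E}B_{n_i}(x,r)$ for $1\le i\le k$, and $G_{k+1}=E$. It is enough to show that $\leb(G_{i+1})\le\eps\leb(G_i)$.

Fix $i$ and write $n=n_i$. Choose a maximal set $F\subset E$ for which the balls $B_n(z,r)$, $z\in F$, are disjoint. It is at most countable, and every point of $E$ is at $\dist_n$-distance less than $2r$ from $F$. For every $y\in G_{i+1}$ there is $x\in E$ with $\dist_n(x,y)<re^{-cL}$. This follows from \eqref{eq-contr} at time $n_{i+1}$ if $i<k$, and is trivial if $i=k$. Hence $f^n(y)\in V^+$, and $y\in B_n(z,3r)$ for some $z\in F$. By \eqref{eq-thin},
\begin{align*}
\leb(G_{i+1})&\le\sum_{z\in F}\leb\big(B_n(z,3r)\cap f^{-n}(V^+)\big)\\
&\le\eps\sum_{z\in F}\leb(B_n(z,r))\le\eps\leb(G_i).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thA}}\label{sec-A}

Here $\Omega=\Lambda$. The sets $\{z\in\Lambda:\|df^{-n}|_{E^u(z)}\|<1/2\}$ are open in $\Lambda$, and they cover it by \eqref{eq-hyp}. They increase with $n$, because $df^{-1}$ does not expand $E^u$. By compactness, there is $N$ such that
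\begin{equation}\label{eq-unif}
\|df^{-N}|_{E^u(z)}\|<1/2\qquad\text{for all }z\in\Lambda .
\end{equation}
(Compare \cite{AAS} for results of this type.)

Apply the construction of \S\ref{ss-hyp} to $g=f^N$, with $2c=\log2$. By \eqref{eq-unif}, every $n\ge1$ is a hyperbolic time for every point of $A$. Let $\eta$ be the normalized restriction of $\leb$ to $A$, and let $\nu$ be a weak$^*$ accumulation point of $\frac1n\sum_{j<n}g^j_*\eta$. It is a $g$-invariant probability on $\Lambda$.

Given a compact $u$-null set $K$ and $\eps>0$, take an $\eps$-thin set $V\supset K$ from Lemma~\ref{lem-thin}. Lemma~\ref{lem-cover} with $k=1$ gives $g^n_*\eta(V)\le\eps\leb(D)/\leb(A)$ for all large $n$. As $V$ is open,
$$\nu(K)\le\nu(V)\le\eps\leb(D)/\leb(A).$$
Thus $\nu(K)=0$. By inner regularity $\nu$ vanishes on all $u$-null sets, and so does the $f$-invariant probability $\mu=\frac1N\sum_{i<N}f^i_*\nu$. In view of \eqref{eq-unif}, Proposition~\ref{prop-crit} applies to $\mu$ and gives an SRB measure. \qed

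\section{Proof of Theorem~\ref{thB}}\label{sec-B}

\subsection{Frequency of hyperbolic times}
Let $\chi(z)=\log\|(df|_{E^s(z)})^{-1}\|$. By \eqref{eq-N} and compactness, there is $\lambda'\in(0,\lambda)$ with $\chi<\lambda'$ on $\Omega\cap\{k^u=0\}$. Then $k^u$ is bounded away from zero on the compact set $\Omega\cap\{\chi\ge\lambda'\}$. So $\chi\le\lambda'+C_1k^u\le\lambda'+C_1\varphi$ on $\Omega$ for some $C_1>0$. For $x\in\Lambda$ it follows that
$$-\log\|df^n|_{E^s(x)}\|\le\sum_{j<n}\chi(f^j(x))\le n\lambda'+C_1\sum_{j<n}\varphi(f^j(x)).$$
Apply the construction of \S\ref{ss-hyp} to $f$, with $3c=(\lambda-\lambda')/C_1$. By \eqref{eq-hyp}, the sums $s_n=\sum_{j<n}(\varphi(f^j(x))-2c)$ satisfy $\limsup s_n/n\ge c$.

Let $H(x)$ be the set of hyperbolic times for $x$. We use Pliss's argument \cite{Pl}. The quantity $\max_{0\le j\le n}s_j$ can increase only when $n\in H(x)$, and then by at most $b=\max_\Omega\varphi$. Hence $\#(H(x)\cap[1,n])\ge s_n/b$, and
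\begin{equation}\label{eq-pliss}
H(x)\text{ has positive upper density for every }x\in\Lambda .
\end{equation}

\subsection{Visits to thin sets}
\begin{lemma}\label{lem-BC}
Let $m\ge1$ be an integer and let $V$ be $4^{-m}$-thin. For Lebesgue almost every $x\in A$, the set $T(x)=\{j\in H(x):f^j(x)\in V\}$ has upper density at most $1/m$.
\end{lemma}

\begin{proof}
Let $L$ be a gap for $V$. The integers in $[L,(n+1)L)$ split into $L$ arithmetic progressions of step $L$, with $n$ terms each. If $T(x)$ contains at least $nL/m$ of these integers, then it contains $k=\lceil n/m\rceil$ terms of one progression. There are at most $L2^n$ ways to choose the progression and these terms. By Lemma~\ref{lem-cover}, the points $x\in A$ for which this happens have measure at most
$$L\,2^n\,4^{-mk}\leb(D)\le L\,2^{-n}\leb(D).$$
This is summable in $n$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

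\subsection{The SRB measure}
Since $\CV$ is countable and $\leb(A\cap\Lambda)>0$, we can fix a point $x\in A\cap\Lambda$ satisfying the conclusion of Lemma~\ref{lem-BC} for every $m$ and every $4^{-m}$-thin $V\in\CV$. By \eqref{eq-pliss}, there is a sequence $n_i\to\infty$ along which
$$\frac1{n_i}\sum_{j=1}^{n_i}\delta_{f^j(x)}\longrightarrow\mu
\qquad\text{and}\qquad
\frac1{n_i}\sum_{j\in H(x),\ j\le n_i}\delta_{f^j(x)}\longrightarrow\nu\neq0$$
in the weak$^*$ topology. Here $\mu$ is an invariant probability on $\Omega$ and $\nu\le\mu$. By the definition of hyperbolic times, $\|df^{-1}|_{E^u}\|\le e^{-2c}$ on $\supp\nu$.

Let $K$ be a compact $u$-null set. For every $m$, Lemma~\ref{lem-thin} gives a $4^{-m}$-thin set $V\in\CV$ containing $K$. As $V$ is open, the choice of $x$ gives $\nu(K)\le\nu(V)\le1/m$. Therefore $\nu$ vanishes on compact $u$-null sets, and hence on all $u$-null sets.

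Finally, put
$$G=\Big\{z\in\supp\nu:\ \frac{d\nu}{d\mu}(z)>0\Big\},\qquad Z=\bigcup_{k\ge0}f^k(G).$$
Then $\mu(Z)>0$ and $f(Z)\subset Z$, so the normalized restriction of $\mu$ to $Z$ is invariant. It satisfies condition (a) of Proposition~\ref{prop-crit}, because $\|df^{-(k+1)}|_{E^u}\|<1$ on $f^k(G)$. It also satisfies (b). Indeed, if $Y$ is $u$-null then $\nu(f^{-k}(Y))=0$, and so
$$\mu(Y\cap f^k(G))=\mu(f^{-k}(Y)\cap G)=0\qquad\text{for all }k\ge0.$$
Proposition~\ref{prop-crit} now gives an SRB measure. \qed

\end{document}
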